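\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Yam}{\textsl{Yam}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\oL}{\mathsf{L}}
\newcommand{\oR}{\mathsf{R}}

\title{Yamaguti algebras and quasi-minuscule modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapoton and Dotsenko identified the Yamaguti operad with the nonsymmetric operad of equivariant operations on the adjoint module of $\fsl_2$, and asked what happens for $\fsl_3$. We give a presentation of the operad of equivariant operations on the quasi-minuscule module of every simple Lie algebra; in types $A$, $D$, $E$ this is the adjoint module. The presentation is inhomogeneous Koszul, and it yields a basis of decorated noncrossing partitions. For $\fsl_2$, this settles a further question and a conjecture of the same authors. In rank at least two, the number of generators grows exponentially with the arity, and no nontrivial finite-dimensional module has a finitely generated operad.
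\end{abstract}

\maketitle

\section{Generalised Yamaguti algebras}

Yamaguti algebras were introduced by Das~\cite{Das} as associative counterparts of Lie--Yamaguti algebras. They have one binary and two ternary operations, and are governed by a nonsymmetric operad $\Yam$. Chapoton and Dotsenko~\cite{CD} described $\Yam$ in terms of noncrossing partitions without singletons, and proved that it is the operad of equivariant multilinear operations on the adjoint module of $\fsl_2$. They asked what takes its place for $\fsl_3$ and whether Das's presentation is inhomogeneous Koszul, and they conjectured that the associated graded operad of $\Yam$ is quadratic. Dotsenko, Mashurov and Sartayev~\cite{DMS} have since treated the equivariant operations on the Witt algebra, and proposed the study of other Lie algebras and modules. For finite-dimensional simple Lie algebras of higher rank, we know of no earlier presentation. Kuperberg's spiders~\cite{Kup} describe invariant tensors in rank two, but they use arbitrary planar contractions, while an operad only composes along trees. The answer turns out to be given by the following operads.

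\begin{definition}\label{def:yam}
A \emph{Yamaguti datum} $(P,M)$ consists of finite-dimensional vector spaces $P(n)$, $n\ge2$, a linear endomorphism $\tau$ of each of them, and a set $M$ which is either empty or a basis of $P(2)$ fixed pointwise by $\tau$. The nonsymmetric operad $\Yam(P,M)$ is generated by the spaces $P(n)$ and two further ternary operations $\oL$, $\oR$. Its relations are, for $m\in M$, $p\in P(n)$ and $1\le i<n$,
\begin{gather}
m\circ_1m=m\circ_2m-\oL+\oR,\tag{Y1}\label{y1}\\
\oL\circ_1p=\oL\circ_2\tau p,\qquad \oR\circ_2p=\oR\circ_3\tau p,\tag{Y2}\label{y2}\\
p\circ_1\oL=\oL\circ_3p,\qquad p\circ_n\oR=\oR\circ_1p,\qquad p\circ_i\oR=p\circ_{i+1}\oL,\tag{Y3}\label{y3}\\
\begin{gathered}
\oL\circ_1\oL=\oL\circ_3\oL,\qquad \oL\circ_2\oR=\oL\circ_3\oL,\qquad \oL\circ_1\oR=\oL\circ_2\oL,\\
\oR\circ_2\oL=\oR\circ_1\oR,\qquad \oR\circ_3\oR=\oR\circ_1\oR,\qquad \oR\circ_2\oR=\oR\circ_3\oL,\\
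\oL\circ_3\oR=\oR\circ_1\oL.
\end{gathered}\tag{Y4}\label{y4}
\end{gather}
\end{definition}

If $P$ is spanned by one binary operation $m$ and $M=\{m\}$, this is Das's presentation of $\Yam$. In the numbering of \cite{Das,CD}, Relation~\eqref{y1} is (AY1), Relations~\eqref{y2} and~\eqref{y3} are (AY2)--(AY6), and Relations~\eqref{y4} are (AY7)--(AY11).

Let $\g$ be a simple Lie algebra and $\lambda$ its highest short root (if there is only one root length, all roots count as short). The simple module $V$ of highest weight $\lambda$ is called \emph{quasi-minuscule}. In types $A$, $D$, $E$ it is the adjoint module. We consider the operad
\[
\E_V(n)=\Hom_\g(V^{\otimes n},V),\qquad n\ge1.
\]
Our main result, Theorem~\ref{th:main}, states that for every $\g$ we have $\E_V\cong\Yam(P,M)$ for an explicit datum, and that \eqref{y1}--\eqref{y4} form a Gr\"obner basis. We deduce that $\E_V$ has a basis of decorated noncrossing partitions and is inhomogeneous Koszul, and we compute the dimensions of the spaces $P(n)$. For $\g=\fsl_2$, we recover the isomorphism of~\cite{CD} and answer the two Koszulness questions above. In Section~\ref{sec:gen} we show that $\fsl_2$ is the only case in which finitely many generators suffice.

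All operads are nonsymmetric and have no operations of arity zero. The ground field is $\mathbb{C}$, except in Corollary~\ref{cor:sl2}. Weights are compared in the dominance order. We use the standard fact that $\lambda$ is the least nonzero dominant weight in the root lattice~\cite{Ste}. Thus
\begin{equation}\label{eq:gap}
\text{every highest weight $\mu$ of a tensor power of $V$ satisfies $\mu=0$ or $\mu\ge\lambda$.}
\end{equation}
Intervals of integers are nonempty. Two intervals \emph{overlap} if they meet and neither contains the other.

\section{Generalised Yamaguti operads and noncrossing partitions}\label{sec:nc}

Let $S=\bigsqcup_{n\ge2}S_n$ be a union of finite sets, and let $M\subset S_2$. Consider planar rooted trees in which each vertex with $n$ inputs is labelled by an element of $S_n$, including the tree with one leaf and no vertices. Such a tree is \emph{reduced} if no vertex labelled $m\in M$ has another vertex labelled $m$ at its first input. Let $k(x)$ count reduced trees by leaves. The series $k_m$ counting those with root $m\in M$ satisfies $k_m=(k-k_m)k$, so $k_m=k^2/(1+k)$ and
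\begin{equation}\label{eq:k}
k=x+\Phi(k),\qquad\text{where }\ \Phi(y)=\sum_{n\ge2}|S_n|\,y^n-|M|\,\frac{y^3}{1+y}.
\end{equation}

A \emph{decorated partition} of $\{0,\ldots,n\}$ is a noncrossing partition without singletons, together with a reduced tree with $|b|-1$ leaves for each block $b$. Let $F(t)$ be the series whose coefficient of $t^n$ counts these. A block of size $r+1$ containing $0$ leaves $r+1$ gaps to be filled, so
\begin{equation}\label{eq:F}
F=A\cdot k(tA),\qquad\text{where }\ A=1+tF.
\end{equation}
This equation determines $F$.

Now let $(P,M)$ be a Yamaguti datum, and let $S_n$ be a basis of $P(n)$, with $S_2=M$ if $M$ is not empty. We order the tree monomials in the generators $S\sqcup\{\oL,\oR\}$, following the method of word operads~\cite{Dot}. Give the three inputs of $\oL$ the weights $1,0,0$, those of $\oR$ the weights $-1,2,1$, and all inputs of elements of $S$ the weight~$0$. The \emph{profile} of a monomial is the sequence whose $j$-th entry is the sum of the weights along the path from the root to the $j$-th leaf. Two monomials of the same arity are compared
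\begin{itemize}
\item first by their numbers of vertices,
\item then by the rightmost entry in which their profiles differ,
\item then by the path-lexicographic order~\cite{BD}, longer paths being larger.
\end{itemize}
The profile of $T\circ_iT'$ is obtained from that of $T$ by replacing the $i$-th entry $a$ with the profile of $T'$ shifted by $a$. Hence this order is compatible with compositions.

\begin{lemma}\label{lm:lead}
For $p\in S$, the leading term of each of the relations \eqref{y1}--\eqref{y4} is its left-hand side.
\end{lemma}

\begin{proof}
In \eqref{y1}, and in $p\circ_1\oL=\oL\circ_3p$, the monomials with two vertices have equal profiles, and the path to the first leaf is longer on the left. For the other relations the profiles decide, as the following table shows. Exponents denote repetition, and $n\ge2$.
\[
\begin{array}{l|l|l}
\text{relation}&\text{left-hand side}&\text{right-hand side}\\ \hline
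\oL\circ_1p=\oL\circ_2\tau p&1^n,0,0&1,0^{n+1}\\
\oR\circ_2p=\oR\circ_3\tau p&-1,2^n,1&-1,2,1^n\\
p\circ_n\oR=\oR\circ_1p&0^{n-1},-1,2,1&(-1)^n,2,1\\
p\circ_i\oR=p\circ_{i+1}\oL&0^{i-1},-1,2,1,0^{n-i}&0^i,1,0^{n-i+1}\\
\oL\circ_1\oL=\oL\circ_3\oL&2,1,1,0,0&1,0,1,0,0\\
\oL\circ_2\oR=\oL\circ_3\oL&1,-1,2,1,0&1,0,1,0,0\\
\oL\circ_1\oR=\oL\circ_2\oL&0,3,2,0,0&1,1,0,0,0\\
\oR\circ_2\oL=\oR\circ_1\oR&-1,3,2,2,1&-2,1,0,2,1\\
\oR\circ_3\oR=\oR\circ_1\oR&-1,2,0,3,2&-2,1,0,2,1\\
\oR\circ_2\oR=\oR\circ_3\oL&-1,1,4,3,1&-1,2,2,1,1\\
\oL\circ_3\oR=\oR\circ_1\oL&1,0,-1,2,1&0,-1,-1,2,1
\end{array}
\]
In each row, the rightmost differing entry is larger on the left.
\end{proof}

Call a monomial \emph{normal} if it is divisible by none of these leading terms. Explicitly, this means that
\begin{itemize}
\item[(N1)] $\oR$ occurs only at the root or at the first input of another $\oR$;
\item[(N2)] the first input of each $\oL$ and the second input of each $\oR$ are leaves;
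\item[(N3)] $\oL$ does not occur at the first input of an element of $S$, and $m\in M$ does not occur at the first input of $m$.
\end{itemize}

\begin{proposition}\label{prop:upper}
The normal monomials span $\Yam(P,M)$, and their generating function is $F$.
\end{proposition}

\begin{proof}
They span by Lemma~\ref{lm:lead}. Let $H$ count all normal monomials, $U$ those whose root is not $\oR$, and $W$ those whose root is neither $\oL$ nor $\oR$; the unit is counted in all three. Let $W_m$ count those with root $m\in M$. Conditions (N1)--(N3) give
\begin{gather*}
H=U+H\,t\,U,\qquad U=W+t\,U^2,\qquad W_m=(W-W_m)U,\\
W=t+\sum_{n\ge2}|S_n\setminus M|\,WU^{n-1}+\sum_{m\in M}W_m.
\end{gather*}
Put $A=(1-tU)^{-1}$. The first three equations say that $H=AU$, $U=AW$ and $AW_m=U^2/(1+U)$; in particular $A=1+tH$. Multiplying the last equation by $A$, we get $U=tA+\Phi(U)$, that is, $U=k(tA)$. So $H$ satisfies~\eqref{eq:F}.
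\end{proof}

\section{Operad of crystal components}\label{sec:crystal}

In this section we show that the dimensions of $\E_V$ also satisfy an equation of the form~\eqref{eq:F}.

Let $B$ be the crystal of $V$~\cite{Kas}. We write elements of $B^{\otimes n}$ as words. The operator $\tilde f_i$ acts on a concatenation $XY$ through $X$ if $\varphi_i(X)>\varepsilon_i(Y)$, and through $Y$ otherwise; for $\tilde e_i$, the condition is $\varphi_i(X)\ge\varepsilon_i(Y)$. A prefix of a highest word is highest, and a suffix of a lowest word is lowest. The connected components of $B^{\otimes n}$ are the crystals of the simple summands of $V^{\otimes n}$. Write $\delta(w)$ for the highest weight of the component of a word $w$, and $w_I$ for the factor of $w$ occupying an interval $I$. The weight $\delta(w_I)$ depends only on $I$ and on the component of $w$.

Let $\C(n)$ be the set of components of $B^{\otimes n}$ isomorphic to $B$, so that $|\C(n)|=\dim\E_V(n)$. Each of them is the image of a unique embedding $c\colon B\to B^{\otimes n}$, and the formula
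\[
c'\circ_ic''=(1\otimes\cdots\otimes c''\otimes\cdots\otimes1)\,c'
\]
makes $\C$ an operad in sets. For $c\in\C(n)$, put $\delta_c(I)=\delta(w_I)$ with $w\in c(B)$. An interval $I$ is a \emph{cut} of $c$ if $\delta_c(I)=\lambda$. This happens exactly when $c=c'\circ_ic''$ with $c''$ occupying $I$, and then $c'$ and $c''$ are unique. On intervals contained in $I$, the function $\delta_c$ agrees with $\delta_{c''}$. On intervals containing $I$ or disjoint from it, $\delta_c$ agrees with $\delta_{c'}$, once $I$ is collapsed to a point.

We call $c\in\C(n)$ \emph{connected} if $\delta_c(I)\ne0$ for all $I$. We call it \emph{prime} if in addition $n\ge2$ and its only cuts are the singletons and $[1,n]$. All elements of $\C(2)$ are prime.

The weights $\delta_c(I)$ play the role of Kuperberg's cut weights for webs~\cite{Kup}. The next two lemmas let us uncross them, as one does with minimum cuts of a graph~\cite{DKL}. For minuscule crystals, the first inequality below is visible in the local rules for growth diagrams, see~\cite{Akh}. We write $\mu^*=-w_0\mu$, and note that $\lambda^*=\lambda$.

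\begin{lemma}\label{lm:ineq}
For all words $X$, $Y$, $Z$, we have
\begin{align*}
\delta(Y)+\delta(XYZ)&\le\delta(XY)+\delta(YZ),\\
\delta(X)+\delta(Z)^*&\le\delta(XY)+\delta(YZ)^*.
\end{align*}
\end{lemma}

\begin{proof}
Raise $XY$ to a highest word $X'Y'$. Then $X'$ is the highest word of the component of $X$, so
\[
\delta(XY)-\delta(X)=\wt Y'\ge\wt Y,
\]
with equality if $XY$ is highest. Lowering $YZ$ to a lowest word gives in the same way $\delta(Z)^*-\delta(YZ)^*\le\wt Y$. Together these prove the second inequality. For the first, we may assume that $XYZ$ is highest, and then $\delta(XYZ)-\delta(XY)=\wt Z\le\delta(YZ)-\delta(Y)$.
\end{proof}

\begin{lemma}\label{lm:uncross}\leavevmode
\begin{enumerate}
\item If $I$ and $J$ are overlapping cuts of a connected element of $\C$, then $I\cap J$, $I\cup J$, $I\setminus J$ and $J\setminus I$ are cuts.
\item An element $c=c'\circ_ic''$ is connected if and only if $c'$ and $c''$ are.
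\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{lm:ineq} with $XY$ and $YZ$ occupying the two cuts. Both right-hand sides equal $2\lambda$. By~\eqref{eq:gap}, each of the four terms on the left is at least $\lambda$, so all four equal $\lambda$.

(2) Every value of $\delta_{c'}$ or $\delta_{c''}$ is a value of $\delta_c$, which gives one implication. Suppose that $c'$ and $c''$ are connected, that $c''$ occupies $I$, and that $\delta_c(J)=0$. Then $J$ must overlap $I$, so $\delta_c(I\cap J)+\delta_c(I\cup J)\le\lambda$. These two terms are values of $\delta_{c''}$ and $\delta_{c'}$, so each is at least $\lambda$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:three}
If $\g$ is of type $A$, then $m\circ_1m=m\circ_2m$ for every $m\in\C(2)$, and these are the only elements of $\C(3)$ having both $\{1,2\}$ and $\{2,3\}$ as cuts. In the other types, no element of $\C(3)$ has both cuts.
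\end{lemma}

\begin{proof}
The crystal $B$ has an element $b_\beta$ for each short root $\beta$, and an element $z_i$ of weight zero for each short simple root $\alpha_i$. Its nontrivial $i$-strings are $b_\beta\to b_{\beta-\alpha_i}$ for $\langle\beta,\alpha_i^\vee\rangle=1$ and, if $\alpha_i$ is short, $b_{\alpha_i}\to z_i\to b_{-\alpha_i}$. Let $\Sigma$ be the set of $i$ with $\alpha_i$ short and $\langle\lambda,\alpha_i^\vee\rangle>0$. Then $\C(2)=\{m_i\colon i\in\Sigma\}$, where $m_i$ has highest word $b_\lambda z_i$.

An element with the cut $\{1,2\}$ is of the form $m_j\circ_1m_i$, and has highest word $b_\lambda z_iz_j$. Suppose that $\{2,3\}$ is a cut too, so that $z_iz_j=m_l(z_h)$ for some $l$ and $h$. Since $\varepsilon_i(z_iz_j)\ge1$ and $\varphi_j(z_iz_j)\ge1$, we have $i=h=j$. The word $\tilde e_i(z_iz_i)=b_{\alpha_i}z_i$ is then obtained from $b_\lambda z_l$ by lowering operators. None of them acts on the second letter, whose weight does not change, so $l=i$. For $\beta>\alpha_i$ we have $\varphi_i(b_\beta)\le1$, so $\tilde f_i$ cannot act on the first letter of $b_\beta z_i$. Hence $\tilde f_i$ is never used, and the coefficient of $\alpha_i$ in $\lambda$ is $1$.

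Conversely, suppose that $i\in\Sigma$ and that this coefficient is $1$. A chain of lowering operators from $b_\lambda$ to $b_{\alpha_i}$ does not use $\tilde f_i$, so it takes $b_\lambda z_i$ to $b_{\alpha_i}z_i$. Thus $m_i(z_i)=z_iz_i$, and $m_i\circ_1m_i$ and $m_i\circ_2m_i$ have the same highest word.

In type $A$, all coefficients of $\lambda$ are $1$. In type $B_r$ with $r\ge2$, the set $\Sigma$ is empty. In all other types, $\Sigma$ is a single node, with coefficient~$2$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $S_n$ be the set of prime elements of $\C(n)$. Let $M=\C(2)$ in type $A$, and $M=\varnothing$ otherwise. Then the connected elements of $\C$ are counted by the series $k$ of~\eqref{eq:k}, and $\sum_n\dim\E_V(n)t^n$ is the series $F$ of~\eqref{eq:F}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:uncross}(2), the first claim follows if each connected $c$ of arity at least two is uniquely of the form
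\[
c=p(c_1,\ldots,c_r),
\]
where $p$ is prime and, if $p\in M$, the element $c_1$ is not of the form $p(c',c'')$.

For existence, choose a decomposition with $r\ge2$ minimal; then $p$ is prime. If $r=2$, also choose the arity of $c_1$ minimal. This excludes $c_1=p(c',c'')$ with $p\in M$, for then $c=p(c',p(c'',c_2))$ by Lemma~\ref{lm:three}.

For uniqueness, let $c_s$ occupy $I_s$. These intervals determine the decomposition. Suppose first that $r\ge3$, and let $J\ne[1,n]$ be a cut that meets at least two of them. By Lemma~\ref{lm:uncross}(1), the union of those that it meets is a cut. As $p$ is prime, $J$ meets them all. It fails to contain $I_1$ or $I_r$, say $I_1$. Then $J\cup I_r$ is a cut overlapping $I_1$, so $I_2\cup\cdots\cup I_r$ is a cut, contrary to the primality of $p$. Thus the $I_s$ are the maximal proper cuts of $c$. In particular, there is no decomposition with $r=2$, and no other decomposition with $r\ge3$ and $p$ prime.

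Next, suppose that $c$ has two different decompositions with $r=2$. They have the intervals $(X\cup Y,Z)$ and $(X,Y\cup Z)$ for some consecutive intervals $X$, $Y$, $Z$, which are all cuts by Lemma~\ref{lm:uncross}(1). Collapsing them gives an element of $\C(3)$ with both cuts. By Lemma~\ref{lm:three}, it is $m\circ_1m$ with $m\in M$, so the first decomposition is not allowed. This proves the first claim.

For the second claim, put $f=\sum_n\dim\E_V(n)t^n$, and call a word \emph{null} if $\delta$ vanishes on it. Since $V$ is self-dual, null words, including the empty one, are counted by $A=1+tf$. A null word forms a trivial crystal, so inserting or deleting a null factor changes neither $\delta$ nor the property of being highest. The union of two adjacent null factors is null, and by Lemma~\ref{lm:ineq} so is the union of two overlapping ones. Hence the maximal null factors of a word are disjoint and not adjacent. A highest word of weight $\lambda$ therefore factors as
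\[
u_0x_1u_1\cdots x_ru_r,
\]
where the $u_j$ are null, the $x_j$ are letters, and $x_1\cdots x_r$ is the highest word of a connected element of $\C(r)$.

In any such factorisation, every null factor lies within one $u_j$. Otherwise its union with the $u_j$ that it meets would be null, and deleting those would leave a nonempty null factor of $x_1\cdots x_r$. So the factorisation is unique, and $f=A\cdot k(tA)$.
\end{proof}

\begin{remark}
Equation~\eqref{eq:F} is the relation between moments and free cumulants. So connected elements count the free cumulants of the character of $V$; compare Lehner's count of connected partitions~\cite{Leh}. For $G_2$, Kuperberg~\cite[\S8]{Kup} obtained this equation from webs, with certain triangulations in place of connected elements.
\end{remark}

\section{Generalised Yamaguti operads and quasi-minuscule modules}\label{sec:main}

Fix a nondegenerate invariant symmetric bilinear form $K$ on $V$. The formula $\hat u(x_1,\ldots,x_{n+1})=K(u(x_1,\ldots,x_n),x_{n+1})$ identifies $\E_V(n)$ with the space of invariant forms on $V^{\otimes(n+1)}$. Define the rotation $\tau$ of $\E_V(n)$ by
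\[
K(u(x_1,\ldots,x_n),x_{n+1})=K(x_1,(\tau u)(x_2,\ldots,x_{n+1})).
\]

For an interval $I$, let $\g$ act only on the tensor factors in $I$, and let $\Pi_I$ be the projection onto the sum of the isotypic components of highest weights $0$ and $\lambda$. Put
\[
P(n)=\{u\in\E_V(n)\colon u\,\Pi_I=0\ \text{ for all $I\subset[1,n]$ with $2\le|I|\le n-1$}\}.
\]
In particular, $P(2)=\E_V(2)$. An invariant form pairs an isotypic component for $I$ only with the dual component for the complementary factors. So the condition on $\hat u$ for $I$ is equivalent to the same condition for $[1,n+1]\setminus I$. The conditions defining $P(n)$ thus range over all cyclic intervals of sizes $2,\ldots,n-1$, and $P(n)$ is stable under $\tau$.

If $\g$ is not of type $A$, put $M=\varnothing$. For $\g=\fsl_N$, take $K(a,b)=\frac1N\tr(ab)$, and put
\[
m_+(a,b)=ab-K(a,b)1,\qquad m_-(a,b)=ba-K(a,b)1.
\]
Let $M=\{m_+,m_-\}$ if $N\ge3$, and $M=\{m_+\}$ if $N=2$. These operations are linearly independent, and there are $|\C(2)|$ of them, so they form a basis of $P(2)$. They are fixed by $\tau$, since the trace is cyclic. In all cases, $(P,M)$ is a Yamaguti datum.

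\begin{proposition}\label{prop:morph}
There is a morphism of operads $\phi\colon\Yam(P,M)\to\E_V$ which is the inclusion on $P$ and satisfies
\[
\phi(\oL)(a,b,c)=K(a,b)c,\qquad\phi(\oR)(a,b,c)=K(b,c)a.
\]
\end{proposition}

\begin{proof}
Relations~\eqref{y3} and~\eqref{y4} only move scalar factors through multilinear maps, and~\eqref{y2} is the definition of $\tau$. For~\eqref{y1}, we compute
\begin{align*}
m_+(m_+(a,b),c)&=abc-K(a,b)c-\tfrac1N\tr(abc)1,\\
m_+(a,m_+(b,c))&=abc-K(b,c)a-\tfrac1N\tr(abc)1,
\end{align*}
and likewise for $m_-$, with $cba$ in place of $abc$. (This is Das's construction~\cite{Das} of a Yamaguti algebra from a reductive associative algebra, applied to $\mathbb{C}1\oplus\fsl_N$.)
\end{proof}

To compare $P$ with the prime elements of $\C$, we use Lusztig's canonical basis of a tensor product; see~\cite{Wes} for another use of it with invariant words. Let $V^{\otimes s}[I,{>}\mu]$ be the sum of the isotypic components of highest weights greater than $\mu$, for the action on the factors in $I$.

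\begin{lemma}[Lusztig]\label{lm:lusztig}
The space $V^{\otimes s}$ has a basis $\{\mathbf b_w\}$, indexed by words of length $s$, such that for every interval $I$ and $\mu\in\{0,\lambda\}$, the subspace $V^{\otimes s}[I,{>}\mu]$ is spanned by the $\mathbf b_w$ with $\delta(w_I)>\mu$.
\end{lemma}

\begin{proof}
We use the following results on finite-dimensional based modules over the quantum group, from~\cite[Ch.~27]{Lus}.
\begin{itemize}
\item A simple module with its canonical basis is based (27.1.4).
\item In a based module, the sum of the isotypic components of highest weights greater than $\mu$ is a based submodule (27.1.8).
\item A tensor product of based modules is based, and its crystal is the tensor product of the crystals. Its basis elements $b\diamond b'$ span the tensor product of the integral forms, and $b\diamond b'$ is the unique element which is congruent to $b\otimes b'$ modulo $v^{-1}$ and fixed by the involution defined by the quasi-$R$-matrix (27.3.2). This product is associative (27.3.6).
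\end{itemize}
The basis of the submodule in the second item is a subcrystal with the character of that submodule, so it consists of the components of highest weights greater than $\mu$. By the uniqueness in the third item, a tensor product of based submodules is a based submodule. Applying this to the factors before, in, and after $I$ proves the lemma for the quantum group. (The other convention for tensor products of crystals only reverses the words.) Now put $v=1$. A based submodule specialises to a $\g$-submodule with the same character, so the isotypic sums for the factors in $I$ specialise to the corresponding sums for $\g$.
\end{proof}

\begin{proposition}\label{prop:gen}
The morphism $\phi$ is surjective, and $\dim P(n)$ is the number of prime elements of $\C(n)$. For $n\ge4$, the space $P(n)$ is a complement to the span of all compositions of operations of smaller arity.
\end{proposition}

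\begin{proof}
Let $D(n)$ be the sum of the spaces $\E_V(n)\Pi_I$ with $2\le|I|\le n-1$. Choose a Hermitian inner product on $V$ invariant under the compact form of $\g$. Then the maps $u\mapsto u\,\Pi_I$ are orthogonal projections of $\E_V(n)$, and therefore
\[
\E_V(n)=P(n)\oplus D(n).
\]
By complete reducibility, $\E_V(n)\Pi_I$ is spanned by two kinds of operations. The first are the compositions $u\circ_iu'$ with $u'$ occupying $I$. The second are the products $\hat u'(x_I)\,u(x_{[1,n]\setminus I})$ with $u'\in\E_V(|I|-1)$. Such a product equals $u\circ_j(\phi(\oL)\circ_1u')$ or $u\circ_j(\phi(\oR)\circ_2u')$ for a suitable $j$. Since $\E_V(1)=\mathbb{C}$, induction on $n$ shows that $\phi$ is surjective. For $n\ge4$, operations of both kinds are compositions of operations of smaller arity, which proves the last claim.

Let $\{\mathbf b_w^*\}$ be dual to the basis of Lemma~\ref{lm:lusztig} for $s=n+1$. A form is invariant if and only if it vanishes on $V^{\otimes s}[[1,s],{>}0]$, so the $\mathbf b_w^*$ with $w$ null are a basis of the invariant forms. The null words of length $n+1$ are the words $c(b_\lambda)b_{-\lambda}$ with $c\in\C(n)$, so we obtain a basis of $\E_V(n)$ indexed by $\C(n)$. By~\eqref{eq:gap}, we have $u=u\,\Pi_I$ if and only if $\hat u$ vanishes on $V^{\otimes s}[I,{>}\lambda]$. Hence $\E_V(n)\Pi_I$ is spanned by the basis elements with $\delta_c(I)\in\{0,\lambda\}$. It follows that $D(n)$ is spanned by the basis elements for which $c$ is not prime.
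\end{proof}

\begin{theorem}\label{th:main}
Let $V$ be the quasi-minuscule module of a simple Lie algebra. Then $\phi\colon\Yam(P,M)\to\E_V$ is an isomorphism, and Relations \eqref{y1}--\eqref{y4} form a Gr\"obner basis for the order of Section~\ref{sec:nc}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:gen}, the numbers $|S_n|$ are the same in Propositions~\ref{prop:upper} and~\ref{prop:count}, and so is $|M|$. So the number of normal monomials of arity $n$ is $\dim\E_V(n)$. These monomials span $\Yam(P,M)$, and $\phi$ is surjective. Therefore they form a basis of $\Yam(P,M)$, and their images form a basis of $\E_V$.
\end{proof}

From now on, $S$ is again a basis of $P$, so that a reduced tree defines an element of $\E_V$.

\begin{corollary}\label{cor:basis}
The invariant forms on $V^{\otimes(n+1)}$ have a basis indexed by the decorated partitions of $\{0,\ldots,n\}$. The form attached to a partition with trees $T_b$ is
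\[
\prod_{b=\{i_0<i_1<\cdots<i_r\}}K\bigl(x_{i_0},T_b(x_{i_1},\ldots,x_{i_r})\bigr).
\]
\end{corollary}

\begin{proof}
Let $T$ be a normal monomial. By (N2), each vertex $\oL$ or $\oR$ contributes a scalar $K(x_i,T')$, where $T'$ is the subtree just to the right of the leaf $x_i$, and passes on its remaining argument. So $K(x_0,T(x_1,\ldots,x_n))$ is a product of the stated shape over a noncrossing partition. Its trees are reduced, since by (N1) and (N3) neither $\oL$ nor $\oR$ occurs at the first input of an element of $S$. Thus the stated forms span. By Theorem~\ref{th:main}, their number equals the dimension.
\end{proof}

A quadratic--linear presentation is \emph{inhomogeneous Koszul}~\cite{GTV} if three conditions hold. The span of the relations must contain no nonzero linear element. It must contain every quadratic--linear element of the ideal that it generates. Finally, the quadratic operad obtained by dropping the linear terms must be Koszul.

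\begin{corollary}\label{cor:koszul}
The presentation \eqref{y1}--\eqref{y4} of $\E_V$ is inhomogeneous Koszul. The graded operad associated with the filtration of $\E_V$ by the number of generators in a monomial is quadratic and Koszul. It is defined by the same relations, with \eqref{y1} replaced by $m\circ_1m=m\circ_2m$.
\end{corollary}

\begin{proof}
The relations have distinct leading terms, each with two vertices, which gives the first condition. Modulo the span of the relations, a quadratic--linear element is a combination of normal monomials. These are independent in $\E_V$, which gives the second condition. The quadratic operad has relations with the same leading terms, so it is spanned by the normal monomials. It maps onto the associated graded operad, so this map is an isomorphism and the quadratic relations are a Gr\"obner basis. An operad with a quadratic Gr\"obner basis is Koszul~\cite{BD,DK}.
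\end{proof}

For $\g=\fsl_2$, an element of $P(n)$ with $n\ge3$ vanishes on $\Lambda^2V$ and on the invariant line in any two adjacent factors. So it factors through the simple module of dimension $2n+1$, and is zero. Theorem~\ref{th:main} then becomes the isomorphism of~\cite{CD}, up to rescaling the generators, and Corollary~\ref{cor:basis} gives a basis of comb-shaped trees like that of Meilhan and Suzuki~\cite{MS}. The Gr\"obner basis found in~\cite{CD} has cubic elements. Ours has none, and so it settles the Koszulness question and the conjecture of that paper.

\begin{corollary}\label{cor:sl2}
Over any field, Das's presentation of $\Yam$ is inhomogeneous Koszul, and the associated graded operad of $\Yam$ is quadratic and Koszul.
\end{corollary}

\begin{proof}
The relations have integer coefficients and leading coefficients $1$, so the normal monomials span the operad defined over $\mathbb{Z}$. They are independent over $\mathbb{C}$, so they are a basis over $\mathbb{Z}$, and hence over every field. The proof of Corollary~\ref{cor:koszul} now applies.
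\end{proof}

\begin{corollary}\label{cor:dim}
Let $A(t)=\sum_{n\ge0}\dim(V^{\otimes n})^\g\,t^n$ and $U=(1-A^{-1})/t$. The numbers $\dim P(n)$ are determined by
\[
\sum_{n\ge2}\dim P(n)\,U^n=U-tA+|M|\,\frac{U^3}{1+U}.
\]
\end{corollary}

\begin{proof}
This is the equation $U=tA+\Phi(U)$ from the proof of Proposition~\ref{prop:upper}.
\end{proof}

For the adjoint module of $\fsl_3$ and the seven-dimensional module of $G_2$, the formula gives the following values.
\[
\begin{array}{ll|rrrrrrr}
&n&2&3&4&5&6&7&8\\ \hline
\fsl_3&\dim\E_V(n)&2&8&32&145&702&3598&19280\\
&\dim P(n)&2&0&0&2&0&10&24\\ \hline
G_2&\dim\E_V(n)&1&4&10&35&120&455&1792\\
&\dim P(n)&1&0&0&1&1&5&13
\end{array}
\]
Thus the structure that replaces a Yamaguti algebra for $\fsl_3$ consists of two Yamaguti products with the same ternary operations, and further operations of arity at least five that are subject only to \eqref{y2} and~\eqref{y3}.

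\section{Generators in higher rank}\label{sec:gen}

We first show that infinitely many generators are needed in much greater generality. In the next theorem, $V$ need not be quasi-minuscule, or even simple.

\begin{theorem}\label{th:infinite}
Let $V$ be a finite-dimensional module over a semisimple Lie algebra $\g$, and suppose that its weights span a space of dimension at least two. Then the nonsymmetric operad $\E_V$ is not finitely generated. In particular, the operad of equivariant operations on the adjoint module of a simple Lie algebra $\g$ is finitely generated if and only if $\g=\fsl_2$.
\end{theorem}

\begin{proof}
Let $Q$ be the convex hull of the weights. The sum of its vertices is invariant under the Weyl group, and so is zero. Hence $0$ lies in the relative interior of $Q$, and $\dim Q\ge2$. For each edge of $Q$, there is therefore a linear function equal to $1$ on that edge and at most $1$ on $Q$. Consequently, if $\mu$ and $\nu$ are the ends of an edge, then
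\begin{equation}\label{eq:edge}
a\mu+b\nu\ \text{ is not a weight of $V$ whenever $a,b\ge0$ and $a+b\ge2$.}
\end{equation}

Choose a walk $\mu_1,\ldots,\mu_r$ along edges that visits every vertex. Choose positive integers $c_j$ giving each vertex the same total, so that $\sum c_j\mu_j=0$. Let $v_j\ne0$ have weight $\mu_j$, and put
\[
y=v_1^{\otimes c_1}\otimes\cdots\otimes v_r^{\otimes c_r}.
\]
This vector has weight zero. For a Hermitian product invariant under the compact form, we thus have $\langle Xy,y\rangle=0$ for all $X\in\g$. By the Kempf--Ness theorem~\cite{KN}, the orbit of $y$ is closed. So some homogeneous invariant polynomial of degree $e>0$ does not vanish at $y$. Taking powers, we can make $e$ as large as we wish. Polarising and permuting the tensor factors, we obtain an invariant multilinear form $\alpha$ which is nonzero on $v_1^{\otimes ec_1}\otimes\cdots\otimes v_r^{\otimes ec_r}$. Then $\alpha\otimes\mathrm{id}\in\E_V$ is nonzero on
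\[
x=v_1^{\otimes ec_1}\otimes\cdots\otimes v_r^{\otimes ec_r}\otimes v_r.
\]

Consider any composition of operations of arity at most $e$ that can be applied to $x$. It has a vertex of arity at least two with only unary operations between it and the leaves. This vertex receives between $2$ and $e$ consecutive factors of $x$, and these involve at most two consecutive vectors $v_j$, $v_{j+1}$. Equivariant maps preserve weights, so by~\eqref{eq:edge} its output is zero. Hence $\alpha\otimes\mathrm{id}$ does not lie in the suboperad generated in arities at most $e$.
\end{proof}

We return to the quasi-minuscule module. By Proposition~\ref{prop:gen}, a minimal set of generators of $\E_V$ has $\dim P(n)$ elements in each arity $n\ge4$. We find their rate of growth by the argument that Scherer~\cite{Sch} used to prove Kuperberg's conjecture on the number of $G_2$ triangulations.

\begin{theorem}\label{th:growth}
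Let $\g$ be simple of rank at least two, and let $V$ be its quasi-minuscule module. Put $d=\dim V$ and $\gamma=\sum_{n\ge0}d^{-n}\dim(V^{\otimes n})^\g$. Then $\gamma$ is finite, and
\[
\limsup_{n\to\infty}\bigl(\dim P(n)\bigr)^{1/n}=\frac{\gamma}{d(\gamma-1)}>1.
\]
\end{theorem}

\begin{proof}
Let $G$ be the compact adjoint group, and $\chi$ the character of $V$, which is real. Then $A(t)=\int_G(1-t\chi(g))^{-1}dg$ has radius of convergence $t_0=1/d$. The group acts faithfully on $V$, and $d-\chi(g)=\frac12\|g-1\|^2$ for the Hilbert--Schmidt norm. Since $\dim G>4$, the function $(d-\chi)^{-2}$ is integrable. So both $A(t_0)=\gamma$ and $A'(t_0)$ are finite.

The series $U=(1-A^{-1})/t=k(tA)$ has nonnegative coefficients, bounded by those of $F$. It converges at $t_0$ to $u_0=d(\gamma-1)/\gamma$, and $U'(t_0)$ is finite. Sorting reduced trees by their roots shows that $\sum_{n\ge3}\dim P(n)U^n\le U$ coefficientwise. Hence $\sum\dim P(n)y^n$ converges at $y=u_0$.

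Suppose that its radius of convergence exceeds $u_0$. Then $\psi(y)=y-\Phi(y)$ is analytic near $[0,u_0]$. For $t\in[0,t_0]$, we have $\psi(U)=tA$ and $1+U\psi(U)=A$. So the function $h(y)=\psi(y)/(1+y\psi(y))$ is analytic at $u_0$, and $h(U(t))=t$. Differentiating gives $h'(u_0)U'(t_0)=1$, so $h$ is invertible near $u_0$, and $U$ extends analytically to $t_0$. Then so does $A=(1-tU)^{-1}$, which contradicts Pringsheim's theorem.

The radius of convergence is therefore exactly $u_0$. In particular, infinitely many of the integers $\dim P(n)$ are nonzero, and convergence at $u_0$ forces $u_0<1$.
\end{proof}

\section{Open questions}

The adjoint modules in types $B$, $C$, $F$, $G$ are covered by Theorem~\ref{th:infinite}, but we have not found presentations for them. There the highest short root lies strictly between $0$ and the highest weight, so~\eqref{eq:gap} fails, and with it our proof of Lemma~\ref{lm:uncross}. Are these operads still inhomogeneous Koszul?

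Theorem~\ref{th:infinite} says nothing about the simple $\fsl_2$-modules of dimension at least four. We do not know for which of them the operad $\E_V$ is finitely generated.

Finally, $\E_V$ is also a symmetric operad, and permutations of arguments do not in general preserve the spaces $P(n)$. For $\fsl_3$, explicit formulas for this action in the basis of Corollary~\ref{cor:basis} would be a step towards the polynomial identities of that Lie algebra, which were one of the motivations for the question in~\cite{CD}.

\end{document}
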